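\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Exact count of one-parameter families of modules\\ and the possible growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\sHom}{\mathop{\underline{\rm Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\md}{\mathop{\rm mod}\nolimits}
\newcommand{\mob}{\mathop{\rm mob}\nolimits}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\maketitle

\begin{abstract}
We count the one-parameter families of indecomposable modules of dimension $d$ for a class of tame algebras. The class contains the special biserial algebras and, in characteristic not $2$, the clannish algebras and the algebras derived equivalent to skewed-gentle algebras of finite global dimension. It is closed under factor algebras and under $A\mapsto eAe$. For large $d$ we obtain an exact formula. It shows that the number of families is either bounded or equal to
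$$
c(d)\frac{\rho^d}{2d}+O(\theta^d),\qquad 1<\theta<\rho,
$$
where $c(d)$ is periodic and $\rho$ is a weak Perron number.

We also solve the inverse problem. If a directed graph has no loops and has spectral radius less than $2$, then there is a gentle algebra whose primitive families of each dimension $d$ correspond to the primitive cycles of length $d$. Hence the exponential growth rates of gentle algebras, of special biserial algebras, and of factors of clannish algebras are precisely the weak Perron numbers in the interval $(1,2)$.

{\it AMS classification:} 16G60; 16G20; 37B10.

{\it Keywords:} Tame algebras; One-parameter families; Growth; Perron numbers.
\end{abstract}

\section{Introduction}\label{s1}

The ground field $k$ is algebraically closed. Algebras and modules are finite dimensional unless we say otherwise.

A {\it one-parameter family} of $d$-dimensional $A$-modules is given by $d\times d$ matrices whose entries are rational functions of a parameter $\lambda$; finitely many values of $\lambda$ may be excluded. For a tame algebra $A$, let $\mu_A(d)$ be the least number of families that together contain all but finitely many indecomposable modules of dimension $d$, up to isomorphism. Define the number $\pi_A(d)$ of {\it primitive families} by
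\begin{equation}\label{1.1}
\mu_A(d)=\sum_{e\mid d}\pi_A(e).
\end{equation}
Crawley-Boevey \cite{cra3} showed that $\pi_A(d)$ is the number of generic modules of endolength $d$. We call $\limsup\mu_A(d)^{1/d}$ the {\it growth rate} of $A$.

Gabriel, Nazarova, Roiter, Sergeichuk, and Vossieck \cite{gab} and Sergeichuk \cite{ser} showed that the families can be taken to be straight lines. Br\"ustle \cite{bru} gave an explicit bound for their number. Br\"ustle and Sergeichuk \cite{bru_ser} lowered it to
$$
(d+1)^r4^{d^2(\dim A)^2},
$$
where $r$ is the number of simple modules. Two questions lie behind these bounds: how does $\mu_A(d)$ really behave, and which functions occur?

Easwar, Kuber, and Mittal \cite{eas} recently answered the first question for string algebras. They introduced a zeta function for bands and proved an analogue of the prime number theorem. Their work is the closest to ours. For a string algebra, the bands are defined by finitely many forbidden words, and the dimension of a module is the length of its word. We allow both the set of bands and the dimension to be given by arbitrary finitely presented functors, and we allow symmetric bands. This covers the algebras that we call {\it subclannish} (Section \ref{s4}).

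For a square matrix $T$ with nonnegative integer entries, put
\begin{equation}\label{1.2}
c_T(d)=\frac1d\sum_{e\mid d}\mob(d/e)\tr T^e,
\end{equation}
where $\mob$ is the M\"obius function. This is the number of primitive cycles of length $d$ in the directed graph with adjacency matrix $T$. A {\it weak Perron number} is a positive algebraic integer that is not smaller than the modulus of any of its conjugates. We prove the following statements.
\begin{itemize}
\item[(i)] If $A$ is subclannish, then there are a matrix $T$ and a sequence $s(1),s(2),\dots$ with rational generating function such that
$$
\pi_A(d)=\frac12\,c_T(d)+\frac14\sum_{e\mid d}\mob(d/e)s(e)
$$
for all large $d$. Either $\mu_A$ is bounded, or $\mu_A(d)=c(d)\rho^d/(2d)+O(\theta^d)$ with $c(d)$ periodic, $\rho$ a weak Perron number, and $\theta<\rho$.

\item[(ii)] If $T$ has trace $0$ and spectral radius less than $2$, then there is a gentle algebra $A$ with $\pi_A(d)=c_T(d)$ for every $d\ge1$.

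\item[(iii)] The growth rates greater than $1$ of gentle algebras are precisely the weak Perron numbers in $(1,2)$. The same set is obtained for special biserial algebras and for factors of clannish algebras.
\end{itemize}

We do not settle the first question for all tame algebras. Tubular algebras, for example, are not subclannish, since their growth is neither bounded nor exponential. We do not know whether the growth rate of every tame algebra is algebraic.

Several of our tools come from symbolic dynamics \cite{lin_mar}. The separate count of symmetric cycles is modelled on the theory of flip systems \cite{kim_lee}, and Lemma \ref{l5.1} is a version of the state splitting of Adler, Coppersmith, and Hassner \cite{adl}.

Section \ref{s2} recalls the band modules over clannish algebras. In Section \ref{s3} we count the bands on which a given functor vanishes. Statement (i) is proved in Section \ref{s4}, and statements (ii) and (iii) in Section \ref{s5}.

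\section{Band modules over clannish algebras}\label{s2}

Let $Q$ be a finite quiver in which some loops are called {\it special}; the other arrows are {\it ordinary}. An arrow $a$ goes from $t(a)$ to $h(a)$, and $ab$ is a path if $t(a)=h(b)$. Let $R$ be a finite set of paths of length at least $2$. Assume the following.
\begin{itemize}
\item[(a)] At each vertex, at most two arrows start and at most two arrows end.
\item[(b)] For each ordinary arrow $a$, at most one path $ab$ and at most one path $ca$ of length $2$ lie outside $R$.
\item[(c)] No path in $R$ starts or ends with a special loop, or contains the square of one.
\end{itemize}
Let $\Lambda$ be the factor of $kQ$ by the paths in $R$ and by the relations $\varepsilon^2=e_{t(\varepsilon)}$ for the special loops $\varepsilon$. We require $\dim\Lambda<\infty$, so a vertex carries at most one special loop. If there is a special loop, we also require $\mathop{\rm char}k\ne2$. In this article, a {\it clannish algebra} means an algebra of this form (see \cite{cra2}).

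If there are no special loops, then $\Lambda$ is a {\it string algebra} \cite{but}. A string algebra is {\it gentle} if $R$ consists of paths of length $2$ and, for each arrow $a$, contains at most one path $ab$ and at most one path $ca$.

The {\it letters} are the ordinary arrows $a$, their formal inverses $a^{-1}$, and the special loops $\varepsilon=\varepsilon^{-1}$. We put $h(x^{-1})=t(x)$ for each letter $x$. A {\it word} is a finite or infinite sequence of letters $w_i$ such that $t(w_i)=h(w_{i+1})$, $w_{i+1}\ne w_i^{-1}$, and no segment is a path from $R$ or the inverse of one.

One can give the letters signs $\sigma(x)=\pm$ so that two different letters with the same head have the same sign only if they are $a^{-1}$ and $b$ with $ab\in R$ \cite{cra2}. In each word,
\begin{equation}\label{2.1}
\sigma(w_{i+1})=-\sigma(w_i^{-1}).
\end{equation}
A special loop shares its sign with no other letter at its vertex. So whenever a word passes through this vertex, exactly one of the two adjacent letters is the special loop.

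A {\it band} is a periodic two-sided infinite word, taken up to shift. We do not identify a band $w$ with its inverse $w^{-1}$. If $w=w^{-1}$, then $w$ is {\it symmetric}. A string algebra has no symmetric bands.

Let $w$ be a band of least period $n$, and let $J$ be a nonsingular $m\times m$ matrix. The module $M(w,J)$ is the sum of the spaces $k^mz_i$, $i\in\mathbb Z$, with the identifications $vz_{i+n}=(Jv)z_i$. The space $k^mz_i$ lies at the vertex $t(w_i)$. The arrows act by
$$
az_i=z_{i-1}\ \text{ if }w_i=a,\qquad az_{i-1}=z_i\ \text{ if }w_i=a^{-1},
$$
and $\varepsilon$ interchanges $z_{i-1}$ and $z_i$ if $w_i=\varepsilon$. All other products of an arrow and a $z_i$ are zero.

We use the following part of the classification of indecomposable modules (\cite{but} for string algebras, \cite{cra2} in general). Here $J_m(\lambda)$ is a Jordan block.
\begin{equation}\label{2.2}
\parbox{27em}{The modules $M(w,J_m(\lambda))$ with $\lambda\ne0,\pm1$ are indecomposable. In each dimension, they include all but finitely many indecomposable modules. The only isomorphisms among them are $M(w,J_m(\lambda))\simeq M(w^{-1},J_m(\lambda^{-1}))$.}
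\end{equation}
Two remarks explain this form of the result of \cite{cra2}. There the special letters are given orientations; these play no role when $\varepsilon=\varepsilon^{-1}$. Further, the modules attached there to a symmetric band are parametrized by the indecomposable representations of the infinite dihedral group. Except for finitely many in each dimension, these are induced from the representations $J_m(\lambda)$, $\lambda\ne0,\pm1$, of its infinite cyclic subgroup of index $2$.

A $k$-linear functor $F:\md\Lambda\to\md k$ is {\it finitely presented} if it is the cokernel of the map $\Hom(Z_1,-)\to\Hom(Z_0,-)$ given by a homomorphism $Z_0\to Z_1$. Such functors are closed under kernels, cokernels, and extensions. They include $\Ext^i(Z,-)$ and $Y\otimes_\Lambda-$. If $Z_2$ is the cokernel of $Z_0\to Z_1$, then
\begin{equation}\label{2.3}
\dim F(X)=\sum_{i=0}^2(-1)^i\dim\Hom(Z_i,X).
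\end{equation}

Let $\Lambda$ be a string algebra. Each indecomposable module $Z$ is either given by a finite word $u$, in which case we put $l=1$, or has the form $M(u,J_l(\nu))$ for a band $u$. A {\it match} of $u$ in a band $w$ is a finite segment of $w$, together with an equal segment of $u$ or $u^{-1}$, such that the following condition holds at both ends:
\begin{equation}\label{2.4}
\parbox{27em}{the next arrow of $w$ points toward the segment, and the next arrow of $u^{\pm1}$, if there is one, points away from it.}
\end{equation}
Matches are taken up to the periods of the bands. Segments of length $0$ are allowed, and are counted for $u$ only. Note that $w$ and $u^{\pm1}$ diverge at both ends of a match. By the theorems of Crawley-Boevey \cite{cra1} and Krause \cite{kra},
\begin{equation}\label{2.5}
\dim\Hom\bigl(Z,M(w,J_m(\lambda))\bigr)=lm\cdot(\text{number of matches of $u$ in $w$}),
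\end{equation}
provided that $\lambda\ne\nu^{\pm1}$ when $Z$ is a band module.

The next lemma lets us apply \eqref{2.5} to clannish algebras. Its construction is the double covering that is used for skewed-gentle algebras in \cite{gei}. For a word $w$, let $\bar w$ be the sequence obtained by deleting the special letters. A two-sided infinite word $w$ is determined by $\bar w$. The sequences $\bar w$ that arise from such words are characterized by finitely many forbidden segments.

\begin{lemma}\label{l2.1}
Let $\Lambda$ be clannish. There exist a string algebra $\Lambda'$, an embedding of the set of nonspecial letters of $\Lambda$ into the set of letters of $\Lambda'$, and a functor $\Psi:\md\Lambda'\to\md\Lambda$ with the following properties. For each band $w$ of $\Lambda$, the sequence $\bar w$ is a band of $\Lambda'$ and $\Psi M(\bar w,J)\simeq M(w,J)$. If $F$ is finitely presented, then so is $F\Psi$.
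\end{lemma}

\begin{proof}
For each vertex $i$ of $Q$, take two vertices $(i,+)$ and $(i,-)$, and identify them if $i$ carries a special loop. For each ordinary arrow $a$, take two arrows
$$
a_\pm:\ \bigl(t(a),\mp\sigma(a^{-1})\bigr)\longrightarrow\bigl(h(a),\pm\sigma(a)\bigr).
$$
Let $p$ be a path of $Q$ that is a word. Denote by $p_\pm$ the result of deleting the special loops from $p$ and putting the index $\pm$ on all other arrows. It is a path by \eqref{2.1}. Let $\Lambda'$ be given by the new quiver, with all nontrivial paths other than the $p_\pm$ equal to zero.

The paths $p_\pm$ are finite in number and closed under taking subpaths. If $i$ has no special loop, then each arrow starting or ending at $i$ has exactly one lift that starts or ends at $(i,+)$, and likewise for $(i,-)$. If $i$ has a special loop, then at most one ordinary arrow starts at $i$ and at most one ends there; each has two lifts. Hence (a) and (b) hold, and $\Lambda'$ is a string algebra. Identify $a$ with $a_+$ and $a^{-1}$ with $a_-^{-1}$. By \eqref{2.1}, each $\bar w$ becomes a band of $\Lambda'$.

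For a $\Lambda'$-module $N$, put $(\Psi N)_i=N_{(i,+)}\oplus N_{(i,-)}$. If $i$ has a special loop, then the two summands are copies of one space, and we let the loop interchange them. An ordinary arrow $a$ acts by $a_+$ and $a_-$ between the summands indicated above.

A path $r\in R$ acts on $\Psi N$ through its lifts. Suppose that a lift acts nontrivially. Then it equals $p_\pm$ for a word $p$ that starts and ends with ordinary arrows and has the same ordinary arrows as $r$. Let $a,b$ be consecutive ordinary arrows that meet at a vertex with a special loop $\varepsilon$. Then $\sigma(a^{-1})=\sigma(b)$, so $b_\pm$ ends in one of the two copies and $a_\pm$ starts in the other. Therefore $r$, like $p$, has $\varepsilon$ between $a$ and $b$. By (c), $r=p$, which is impossible since $p$ is a word. So $\Psi N$ is a $\Lambda$-module.

The isomorphism $\Psi M(\bar w,J)\simeq M(w,J)$ is seen on the bases. A projective presentation of a module $Z$ exhibits $\Hom(Z,\Psi-)$ as the kernel of a map between finite sums of the representable functors $N\mapsto N_{(i,\pm)}$. This gives the last statement.
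\end{proof}

Let $F$ be finitely presented and let $w$ be a band of a clannish algebra. By Lemma \ref{l2.1}, \eqref{2.3}, and \eqref{2.5}, there is an integer $F(w)\ge0$ such that
\begin{equation}\label{2.6}
\dim F\bigl(M(w,J_m(\lambda))\bigr)=mF(w)
\end{equation}
for all $m$ and all $\lambda$ outside a finite set. By \eqref{2.2}, $F(w)=F(w^{-1})$.

\section{Number of bands on which a functor vanishes}\label{s3}

All graphs below are finite and directed, and walks follow the directions of edges. A {\it cycle} is a closed walk of positive length, taken up to rotation. It is {\it primitive} if it is not a power of a shorter cycle.

In this section, we fix a clannish algebra and two finitely presented functors $F$ and $D$. We assume that for each $d\ge0$ the number $b(d)$ of bands $w$ with
$$
F(w)=0,\qquad D(w)=d
$$
is finite. Let $b_s(d)$ be the number of symmetric bands among them.

\begin{theorem}\label{t3}
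There exist a matrix $T$ and nonnegative integers $s(e)$ such that
\begin{equation}\label{3.1}
b(d)=c_T(d),\qquad b_s(d)=\frac12\sum_{e\mid d}\mob(d/e)s(e)
\end{equation}
for all large $d$. The matrix $T$ is a direct sum, possibly empty, of irreducible nonnegative integer matrices with spectral radii greater than $1$. The series $\sum s(e)t^e$ is rational. If $T$ is empty, then $s=0$. Otherwise $s(e)=O(\rho^{e/2})$, where $\rho$ is the spectral radius of $T$.
\end{theorem}

The number $F(w)$ need not be determined by counting segments of bounded length in $w$, because a match with a band can be arbitrarily long. The first lemma shows that one bit of memory makes up for this.

\begin{lemma}\label{l3.1}
There exist a graph $\cal G$, whose edges are labelled by nonspecial letters, and a finite set of bands, called exceptional, with the following properties.
\begin{itemize}
\item[\rm(1)] The labels along each primitive cycle form one least period of $\bar w$ for a band $w$.
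\item[\rm(2)] Each exceptional band arises from two primitive cycles, and each other band from exactly one.
\item[\rm(3)] There are integer functions $f$ and $g$ on the edges whose sums along the cycle of a nonexceptional band $w$ are $F(w)$ and $D(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{2.3} to $F\Psi$ and $D\Psi$, and decompose the modules that occur. By \eqref{2.5}, $F(w)$ and $D(w)$ are fixed integer linear combinations of the numbers of matches in $\bar w$ of finitely many finite words and bands of $\Lambda'$. Let $\cal B$ consist of these bands and their inverses. Call $w$ exceptional if $\bar w\in\cal B$.

Choose $N$ greater than the lengths of these finite words, the lengths of the forbidden segments, and twice each period in $\cal B$. By the theorem of Fine and Wilf, a sequence of length $N$ is a segment of at most one band in $\cal B$, and its position in that band is unique up to the period. Call a sequence of length $N$ or $N+1$ {\it marked} if it is a segment of a band in $\cal B$.

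The vertices of $\cal G$ are the pairs $(p,\beta)$, where $p$ is a sequence of $N$ letters without forbidden segments, $\beta\in\{0,1\}$, and $\beta=0$ if $p$ is not marked. Let $x=x_0\cdots x_N$ be a sequence without forbidden segments, and put $p=x_0\cdots x_{N-1}$ and $q=x_1\cdots x_N$. From each vertex $(p,\beta)$ we draw one edge, labelled $x_0$, to the vertex $(q,\beta')$ defined as follows:
\begin{itemize}
\item if $q$ is not marked, then $\beta'=0$;
\item if $x$ is marked, then $\beta'=\beta$;
\item if $q$ is a segment of $u\in\cal B$ and $x$ is not marked, then $\beta'=1$ if and only if $x$ and $u$ satisfy \eqref{2.4} at the left end of $q$.
\end{itemize}

Suppose that all segments of $\bar w$ of length $N+1$ are marked. By the choice of $N$, they follow one band of $\cal B$, so $w$ is exceptional. In this case $\beta$ stays constant, and $\bar w$ has two lifts to $\cal G$. If $w$ is not exceptional, then at least once in each period the value $\beta'$ does not depend on $\beta$. So $\bar w$ has exactly one lift. In both cases, the lifts have the same least period as $\bar w$. This proves (1) and (2).

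It suffices to prove (3) for the number of matches of one word or band $u$. Consider an edge that starts at $(p,\beta)$ and is given by $x$. Assign to it the number of matches of length less than $N$ whose segment begins immediately after $x_0$. This number depends only on $x$. Add $1$ in the following case: $u$ is a band, $p$ is a segment of $u$ or $u^{-1}$, $\beta=1$, and \eqref{2.4} holds at the right end of $p$.

Along the cycle of a nonexceptional band, $\beta$ records whether \eqref{2.4} holds at the left end of the maximal common segment containing $p$. Hence each match of length at least $N$ is counted exactly once, at its right end.
\end{proof}

\begin{lemma}\label{l3.2}
Let $\cal H$ be a strongly connected graph with more than one primitive cycle. Let $f$ be an integer function on its edges whose sum along all but finitely many primitive cycles is nonnegative.
\begin{itemize}
\item[\rm(1)] There is a nonnegative integer function on the edges that has the same sum as $f$ along every cycle.
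\item[\rm(2)] If the sum of $f$ along some cycle is zero, then infinitely many primitive cycles have one and the same sum.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a primitive closed walk, and let $\delta$ be a closed walk at the same vertex that is not a power of $\gamma$. Then $\gamma^n\delta$ is primitive for large $n$. Indeed, if $\gamma^n\delta=\eta^j$ with $j\ge2$, then the theorem of Fine and Wilf shows that $\eta$, and hence $\delta$, is a power of $\gamma$. The equality
$$
f(\gamma^n\delta)=nf(\gamma)+f(\delta)
$$
now proves (2). It also shows that $f(\gamma)\ge0$ for every cycle $\gamma$.

Fix a vertex, and let $\varphi(v)$ be the least sum of $f$ along a walk from this vertex to $v$. The minimum exists because no cycle has a negative sum. The function that takes an edge $e:v\to v'$ to $f(e)+\varphi(v)-\varphi(v')$ satisfies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
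{\it Step 1: the condition $F(w)=0$.} By {\it trimming} a graph we mean replacing it with the disjoint union of those strongly connected components that have more than one primitive cycle. This removes only finitely many primitive cycles.

Trim the graph $\cal G$ of Lemma \ref{l3.1}. Since $F(w)\ge0$, Lemma \ref{l3.2}(1) allows us to assume that $f\ge0$. Delete the edges on which $f>0$, and trim again. Denote the result by $\cal H$. Up to finitely many exceptions on each side, the primitive cycles of $\cal H$ correspond bijectively to the bands with $F(w)=0$.

By Lemma \ref{l3.2}(1) again, we may assume that $g\ge0$ on $\cal H$. We call the sum of $g$ along a walk its {\it weight}. All numbers $b(d)$ are finite, so by Lemma \ref{l3.2}(2) every cycle of $\cal H$ has positive weight. In particular, the walks of weight zero have bounded length.
\medskip

\noindent{\it Step 2: all bands.} Form a new graph on the vertices of $\cal H$. It has one edge for each walk of $\cal H$ whose last edge has positive weight and whose other edges have weight zero. Each cycle of $\cal H$ splits uniquely into such walks. Subdivide each new edge of weight $j$ into $j$ edges, trim, and let $T$ be the adjacency matrix of the result.

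The primitive cycles of length $d$ in this graph correspond to the primitive cycles of weight $d$ in $\cal H$. This gives the first equality in \eqref{3.1}. A strongly connected graph with more than one primitive cycle has spectral radius greater than $1$.
\medskip

\noindent{\it Step 3: symmetric bands.} Let $s(d)$ be the number of closed walks of weight $d\ge1$ in $\cal H$, each with a chosen starting point, whose labels have the form
\begin{equation}\label{3.2}
x_1\cdots x_n\,x_n^{-1}\cdots x_1^{-1}.
\end{equation}
Let $w$ be symmetric, and let $\bar w=(x_i)$ have least period $p$. The integers $c$ such that $x_{c-i}=x_i^{-1}$ for all $i$ form one class modulo $p$. They are all odd, since no nonspecial letter is its own inverse. So each period contains exactly two centres of symmetry, and both lie between letters. It follows that $s(d)=2\sum_{e\mid d}b'(e)$, where $b'(e)$ is the number of primitive cycles of weight $e$ in $\cal H$ that give symmetric bands. M\"obius inversion yields the second equality in \eqref{3.1}.

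Consider the graph whose vertices are the pairs of vertices of $\cal H$. It has an edge $(p,q)\to(p',q')$ for each pair of edges $p\to p'$ and $q'\to q$ with mutually inverse labels; the weight of this edge is the sum of their weights. The walks \eqref{3.2} correspond to the walks of positive length in this graph that start and end on the diagonal. There are no cycles of weight zero, so $\sum s(d)t^d$ is rational.

Finally, one of the two halves of a walk \eqref{3.2} has weight at most $d/2$. This half determines all the labels, and by Lemma \ref{l3.1} the labels determine the walk up to two choices. By Step 2 and the Perron--Frobenius theorem, $\cal H$ has $O(\rho^{d/2})$ walks of weight at most $d/2$. Hence $s(d)=O(\rho^{d/2})$.
\end{proof}

\section{Number of families}\label{s4}

We call an algebra $A$ {\it subclannish} if there exist a clannish algebra $\Lambda$, a finitely presented functor $F$ on $\md\Lambda$, and a $k$-linear functor $\Theta:\md\Lambda\to\md A$ that is finitely presented as a functor to vector spaces, with the following properties. After finitely many isomorphism classes are removed on each side,
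\begin{itemize}
\item[(S1)] $\Theta$ gives a bijection between the isomorphism classes of indecomposable $\Lambda$-modules $X$ with $F(X)=0$ and those of indecomposable $A$-modules;
\item[(S2)] $\dim X\le C\dim\Theta X$ for these $X$ and some constant $C$.
\end{itemize}

\begin{theorem}\label{t4}
Let $A$ be subclannish. Then there exist $T$ and $s$ as in Theorem \ref{t3} such that
\begin{equation}\label{4.1}
\pi_A(d)=\sum_{e\mid d}\mob(d/e)\left(\frac{\tr T^e}{2d}+\frac{s(e)}4\right)
\end{equation}
for all large $d$. If $T$ is empty, then $\mu_A$ is bounded. Otherwise the spectral radius $\rho>1$ of $T$ is a weak Perron number, and
\begin{equation}\label{4.2}
\mu_A(d)=c(d)\frac{\rho^d}{2d}+O(\theta^d),\qquad c(d)=\sum_{j:\ p_j\mid d}p_j,
\end{equation}
for some $\theta<\rho$. Here $p_1,p_2,\dots$ are the periods of the irreducible summands of $T$ that have spectral radius $\rho$.
\end{theorem}

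\begin{proof}
Apply Theorem \ref{t3} with $D=\Theta$. Its finiteness assumption follows from (S2).

For $m\ge1$ and a band $w$ with $F(w)=0$, let ${\cal X}(w,m)$ be the set of isomorphism classes of the modules $\Theta M(w,J_m(\lambda))$, with finitely many $\lambda$ omitted. These modules are subquotients defined by matrices whose entries are rational functions of $\lambda$. The ranks of the matrices are constant outside a finite set. So ${\cal X}(w,m)$ is a one-parameter family of dimension $mD(w)$.

By \eqref{2.2} and (S1), these sets are infinite, and two of them are disjoint unless they have the same $m$ and the same pair $\{w,w^{-1}\}$. By \eqref{2.2}, \eqref{2.6}, and (S2), they contain all but finitely many indecomposable $A$-modules of each dimension.

In an arbitrary one-parameter family, the parameters that give members of ${\cal X}(w,m)$ form a constructible subset of a line. This subset is finite or cofinite. So no family contains infinitely many members of two disjoint sets ${\cal X}(w,m)$. Therefore $\mu_A(d)$ is the number of pairs $(\{w,w^{-1}\},m)$ with $F(w)=0$ and $mD(w)=d$. By \eqref{1.1},
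$$
\pi_A(d)=\tfrac12\bigl(b(d)+b_s(d)\bigr),
$$
which gives \eqref{4.1}.

If $T$ is empty, then $\pi_A(d)=0$ for large $d$. Otherwise, the Perron--Frobenius theorem gives $\tr T^d=c(d)\rho^d+O(\theta_1^d)$ with $\theta_1<\rho$. The proper divisors of $d$ and the numbers $s(e)$ contribute $O(d^2\rho^{d/2})$ to $\mu_A(d)$. This proves \eqref{4.2}. The conjugates of $\rho$ are eigenvalues of $T$, so $\rho$ is a weak Perron number.
\end{proof}

The same proof counts the families that satisfy an additional condition $F'(Y)=0$, where $F'$ is any finitely presented functor on $\md A$: one replaces $F$ with $F\oplus F'\Theta$. Examples are the conditions $\Ext^i(Z,Y)=0$ and upper bounds on the projective or injective dimension of $Y$.

\begin{theorem}\label{t4'}
The following algebras are subclannish:
\begin{itemize}
\item[\rm(1)] clannish algebras and special biserial algebras;
\item[\rm(2)] the algebras $A/I$ and $eAe$, where $A$ is subclannish, $I$ is an ideal, and $e$ is an idempotent;
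\item[\rm(3)] the algebras derived equivalent to a gentle algebra $B$ of finite global dimension; if $\mathop{\rm char}k\ne2$, then $B$ may be skewed-gentle.
\end{itemize}
\end{theorem}

\begin{proof}
(1) For a clannish algebra, take $F=0$ and $\Theta={\rm id}$. A special biserial algebra has a factor that is a string algebra and has the same indecomposable modules, except for some projective-injective ones \cite{but}.

(2) Let $F$ and $\Theta$ be given for $A$. For $A/I$, take $F\oplus I\Theta$ and $\Theta/I\Theta$.

The functor $Y\mapsto eY$ is an equivalence onto $\md eAe$ from the category of $A$-modules $Y$ for which $Ae\otimes_{eAe}eY\to Y$ is bijective. Such modules satisfy $\dim Y\le\dim A\cdot\dim eY$. So we replace $\Theta$ with $e\Theta$, and add to $F$ the kernel and the cokernel of $Ae\otimes_{eAe}e\Theta\to\Theta$.

(3) Let $A$ be derived equivalent to $B$. By Happel's theorem \cite{hap}, $D^b(\md A)$ is equivalent to the stable module category of the repetitive algebra $\hat B$. The factor of $\hat B$ by its socle has a presentation as in Section \ref{s2}, with an infinite quiver (see \cite{sch} for gentle and \cite{gei} for skewed-gentle algebras).

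Choose $\hat B$-modules that represent the simple $A$-modules. Each triangle in the stable category comes from a short exact sequence with the same end terms. Hence each $A$-module $Y$ is represented by an iterated extension of the chosen modules. This extension has dimension at most $C\dim Y$, and its support lies in a fixed finite set of vertices. Let $\Lambda$ be the factor of $\hat B$ by its socle and by all vertices outside this set. Then $\Lambda$ is clannish, and each indecomposable $A$-module is represented by a unique indecomposable $\Lambda$-module.

Let $P$ represent the module $A$. A $\Lambda$-module $X$ represents an $A$-module if and only if $\sHom_{\hat B}(P[i],X)=0$ for all $i\ne0$. For all but finitely many $i$, this functor vanishes on the simple $\Lambda$-modules, and hence on $\md\Lambda$. Let $F$ be the sum of the remaining functors with $i\ne0$, and let $\Theta=\sHom_{\hat B}(P,-)$.
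\end{proof}

\section{Algebras with a given number of families}\label{s5}

\begin{theorem}\label{t5}
Let $T$ be a square matrix with nonnegative integer entries, trace $0$, and spectral radius less than $2$. Then there is a gentle algebra $A$ such that
$$
\pi_A(d)=c_T(d)\qquad\text{for all }d\ge1.
$$
\end{theorem}

\begin{theorem}\label{t5'}
The following conditions on a number $\rho>1$ are equivalent:
\begin{itemize}
\item[\rm(1)] $\rho$ is the growth rate of a gentle algebra;
\item[\rm(2)] $\rho$ is the growth rate of a special biserial algebra;
\item[\rm(3)] $\rho$ is the growth rate of a factor of a clannish algebra;
\item[\rm(4)] $\rho$ is a weak Perron number and $\rho<2$.
\end{itemize}
\end{theorem}

We need two lemmas on graphs. The first lowers the degrees of the vertices to $2$. The second provides an orientation of the future arrows for which the algebra is finite dimensional. Call two graphs {\it equivalent} if they have the same number of primitive cycles of each length. Equivalent graphs have the same number of loops and the same spectral radius.

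\begin{lemma}\label{l5.1}
Let $\cal G$ be a strongly connected graph with at least one edge, without loops, and with spectral radius less than $2$. Then $\cal G$ is equivalent to a strongly connected graph in which all in-degrees and out-degrees are at most $2$.
\end{lemma}

\begin{proof}
To {\it split} a vertex $v$, divide its outgoing edges into two nonempty sets and replace $v$ with two vertices, one for each set. Each edge that ended at $v$ is replaced with two edges, one to each new vertex. This operation gives a bijection of two-sided infinite walks that commutes with the shift. So the new graph is equivalent to the old one. It is strongly connected, and its largest in-degree is unchanged.

Call a function $x$ from the vertices to the positive integers {\it admissible} if
\begin{equation}\label{5.1}
\sum_{e:\,v\to v'}x(v')\le2x(v)\qquad\text{for each vertex }v.
\end{equation}
The Perron vector of $\cal G$ satisfies \eqref{5.1} strictly. A multiple of a close rational vector is therefore admissible. Consider all graphs obtained from $\cal G$ by splittings, together with all their admissible functions. Choose a pair with the least sum $\sum x(v)$ and, among those, with the greatest number of vertices. This is possible because the number of vertices is at most $\sum x(v)$.

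Suppose that $x$ is not constant. Then some vertex $v$ at which $x$ is maximal has an edge to a vertex with a smaller value. Let $y_1,\dots,y_r$ be the terms on the left side of \eqref{5.1} for $v$, with $y_1<x(v)$. If $r=1$, then we can replace $x(v)$ with $y_1$, contrary to our choice. So $r\ge2$.

We claim that the $y_i$ can be divided into two nonempty sets whose sums $s_1,s_2$ satisfy
\begin{equation}\label{5.2}
\lceil s_1/2\rceil+\lceil s_2/2\rceil\le x(v).
\end{equation}
This inequality can fail only if $s_1$ and $s_2$ are odd and $s_1+s_2=2x(v)$. If $r=2$, then $y_1+y_2<2x(v)$. If $r\ge3$, take as the first set one even term or two odd terms. This proves the claim.

Split $v$ accordingly, and give the new vertices the values $\lceil s_1/2\rceil$ and $\lceil s_2/2\rceil$. By \eqref{5.2}, the new function is admissible and its sum is no larger. But there are more vertices, a contradiction.

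Hence $x$ is constant, and \eqref{5.1} says that all out-degrees are at most $2$. Now apply the same argument to the opposite graph. This lowers the in-degrees to at most $2$ and does not raise the largest out-degree.
\end{proof}

A {\it turn} at a vertex $v$ is a pair $(e,e')$ of edges such that $e$ ends at $v$ and $e'$ starts at $v$. Call a colouring of the turns by $0$ and $1$ {\it proper} if two different turns with the same first edge, or with the same second edge, always have different colours.

\begin{lemma}\label{l5.2}
The graph $\cal G$ of Lemma \ref{l5.1} is equivalent to a graph $\cal H$ that has a proper colouring in which every sufficiently long walk contains turns of both colours.
\end{lemma}

\begin{proof}
We may assume that all in-degrees and out-degrees of $\cal G$ are at most $2$. Let $\rho<2$ be its spectral radius. There is a constant $C$ such that at most $C\rho^j$ walks of length $j$ start at any given vertex, and at most $C\rho^j$ end there. Fix $n\ge4$ with
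\begin{equation}\label{5.3}
3\cdot2^{4-n}\bigl(n^2C^2\rho^{n+1}+1\bigr)\le1.
\end{equation}

The vertices of $\cal H$ are the walks of length $3n$ in $\cal G$. Its edges are the walks of length $3n+1$; each goes from its initial part to its final part. The graph $\cal H$ is equivalent to $\cal G$. It satisfies the same bounds on the degrees and on the numbers of walks.

Call a primitive cycle {\it short} if its length is at most $n$. A vertex of $\cal H$ that lies on a short cycle is a periodic sequence of edges of $\cal G$, with period at most $n$. Suppose that two such vertices are joined by a walk of length at most $n$. Then the two sequences overlap in at least $2n$ terms, so by the theorem of Fine and Wilf they are parts of one periodic sequence. We conclude that
\begin{equation}\label{5.4}
\parbox{27em}{the short cycles of $\cal H$ have no repeated vertices and are pairwise disjoint; a walk of length at most $n$ with both ends on short cycles runs along a single short cycle.}
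\end{equation}

At each vertex, give the incoming edges different numbers $i(e)\in\mathbb Z/2$, and give the outgoing edges different numbers $o(e)\in\mathbb Z/2$. For a function $\chi$ from the vertices to $\mathbb Z/2$, let the turn $(e,e')$ at $v$ have the colour
$$
i(e)+o(e')+\chi(v).
$$
This colouring is proper for every $\chi$.

Since there are no loops, each short cycle has at least two vertices. Fix the values of $\chi$ at two of them so that the turns of the cycle at these vertices have different colours. Choose all other values of $\chi$ independently and uniformly at random.

Consider a walk of length $n+1$, and let $v_1,\dots,v_n$ be the vertices of its turns. Call the walk {\it bad} if all these turns have the same colour. A vertex that occurs twice among the $v_j$ lies on a short cycle. By \eqref{5.4}, those $v_j$ that lie on short cycles are consecutive and follow one short cycle; let $p$ be its length.

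If there are at least $p+2$ such terms, then the walk contains all turns of this cycle and cannot be bad. Otherwise the list $v_1,\dots,v_n$ has at most one repetition and contains at most two vertices at which $\chi$ is fixed. So it contains at least $n-3$ different vertices at which $\chi$ is random. The same is true if no $v_j$ lies on a short cycle. Hence each walk is bad with probability at most $2^{4-n}$.

Whether a walk is bad depends only on $\chi(v_1),\dots,\chi(v_n)$. At most $n^2C^2\rho^{n+1}$ walks of length $n+1$ have a turn at one of these vertices. We now use the Lov\'asz local lemma \cite[Ch.~5]{alo}: if finitely many events have probabilities at most $q$, each is mutually independent of all but at most $m$ others, and $3q(m+1)\le1$, then with positive probability none of them occurs. By \eqref{5.3}, there is a function $\chi$ for which no walk is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
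Both $\pi_A$ and $c_T$ are additive, the first for products of algebras and the second over strongly connected components. So we may assume that the graph of $T$ is strongly connected and has an edge. Replace it with the coloured graph $\cal H$ of Lemma \ref{l5.2}.

Let $Q$ be the quiver whose vertices are the edges of $\cal H$. A turn $(e,e')$ gives an arrow $e\to e'$ if its colour is $0$, and an arrow $e'\to e$ if its colour is $1$. The arrows at a vertex $e$ of $Q$ fall into two {\it sides}: those given by the turns $(e,\ast)$, and those given by the turns $(\ast,e)$. Since the colouring is proper, each side has at most one incoming and at most one outgoing arrow. Let $R$ consist of the paths of length $2$ that enter and leave their middle vertex on the same side. Then $Q$ and $R$ satisfy the conditions for a gentle algebra. Put $A=kQ/(R)$.

A word cannot enter and leave a vertex of $Q$ on the same side, since it would then contain $xx^{-1}$, a path from $R$, or the inverse of such a path. Every passage from one side to the other is allowed. So the words are precisely the walks of $\cal H$, read forward or backward. The nonzero paths of $A$ are given by the walks whose turns all have one colour. Their lengths are bounded, and hence $A$ is finite dimensional.

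The pairs $\{w,w^{-1}\}$ of bands correspond bijectively to the primitive cycles of $\cal H$. The dimension of $M(w,J_1(\lambda))$ is the length of the cycle. By \eqref{2.2} and the proof of Theorem \ref{t4}, $\pi_A(d)=c_T(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5'}]
Gentle algebras are special biserial. A special biserial algebra has the same families as one of its factors that is a string algebra. So (1) implies (2), and (2) implies (3).

Let (3) hold for a factor $A$ of a clannish algebra $\Lambda$. By Theorems \ref{t4} and \ref{t4'}, $\rho$ is a weak Perron number. By \eqref{2.1}, a word of $\Lambda$ can be prolonged to the right by at most two letters, and if there are two, then one is an arrow and the other is the inverse of an ordinary arrow. So a word is determined by its first letter and by the set of positions at which it has inverses of ordinary arrows.

Since $\dim\Lambda<\infty$, there is an $l$ such that every $l$ consecutive letters of a word include the inverse of an ordinary arrow. Hence the number of words of length at most $d$ is $O\bigl(d\,(2^l-1)^{d/l}\bigr)$. By \eqref{2.2}, $\rho\le(2^l-1)^{1/l}<2$. This gives (4).

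Let (4) hold. By Lind's theorem (\cite{lin}; see also \cite[Ch.~11]{lin_mar}), every weak Perron number $\rho$ is the spectral radius of a nonnegative integer matrix $T_0$. The matrix
$$
T=\begin{bmatrix}0&T_0\\ T_0&0\end{bmatrix}
$$
has trace $0$ and spectral radius $\rho$. By \eqref{1.1} and \eqref{1.2}, the gentle algebra of Theorem \ref{t5} has growth rate $\rho$. This gives (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{adl} R. Adler, D. Coppersmith, M. Hassner, Algorithms for sliding block codes, {\it IEEE Trans. Inform. Theory} 29 (1983) 5--22.

\bibitem{alo} N. Alon, J. Spencer, {\it The Probabilistic Method}, Wiley, New York, 1992.

\bibitem{bru} Th. Br\"ustle, On the growth function of tame algebras, {\it C. R. Acad. Sci. Paris S\'er. I} 322 (1996) 211--215.

\bibitem{bru_ser} Th. Br\"ustle, V.\,V. Sergeichuk, Estimate of the number of one-parameter families of modules over a tame algebra, {\it Linear Algebra Appl.} 365 (2003) 115--133.

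\bibitem{but} M.\,C.\,R. Butler, C.\,M. Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, {\it Comm. Algebra} 15 (1987) 145--179.

\bibitem{cra1} W. Crawley-Boevey, Maps between representations of zero-relation algebras, {\it J. Algebra} 126 (1989) 259--263.

\bibitem{cra2} W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, {\it J. London Math. Soc.} 40 (1989) 9--30.

\bibitem{cra3} W. Crawley-Boevey, Tame algebras and generic modules, {\it Proc. London Math. Soc.} 63 (1991) 241--265.

\bibitem{eas} R. Easwar, A. Kuber, M. Mittal, On zeta functions and $\mu$-series of string algebras, arXiv:2604.03108.

\bibitem{gab} P. Gabriel, L.\,A. Nazarova, A.\,V. Roiter, V.\,V. Sergeichuk, D. Vossieck, Tame and wild subspace problems, {\it Ukrainian Math. J.} 45 (1993) 335--372.

\bibitem{gei} Ch. Gei\ss, J.\,A. de la Pe\~na, Auslander--Reiten components for clans, {\it Bol. Soc. Mat. Mexicana} 5 (1999) 307--326.

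\bibitem{hap} D. Happel, {\it Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, Cambridge University Press, 1988.

\bibitem{kim_lee} Y.-O. Kim, J. Lee, K.\,K. Park, A zeta function for flip systems, {\it Pacific J. Math.} 209 (2003) 289--301.

\bibitem{kra} H. Krause, Maps between tree and band modules, {\it J. Algebra} 137 (1991) 186--194.

\bibitem{lin} D. Lind, The entropies of topological Markov shifts and a related class of algebraic integers, {\it Ergodic Theory Dynam. Systems} 4 (1984) 283--300.

\bibitem{lin_mar} D. Lind, B. Marcus, {\it An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{sch} J. Schr\"oer, On the quiver with relations of a repetitive algebra, {\it Arch. Math.} 72 (1999) 426--432.

\bibitem{ser} V.\,V. Sergeichuk, Canonical matrices for linear matrix problems, {\it Linear Algebra Appl.} 317 (2000) 53--102.

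\end{thebibliography}

\end{document}
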